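# Exact velocity of linear and nonlinear information flow in deterministic coupled map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagation velocity $V_p$ of finite perturbations is determined rigorously in deterministic chaotic lattices with diffusive coupling. For a class of piecewise linear maps containing $\beta x \bmod 1$ for every $\beta>1$, $V_p$ exists almost surely and equals the linear velocity $V_L$ at sufficiently weak coupling. This holds although such maps amplify finite errors faster than infinitesimal ones. For a one-parameter family of maps of slope two, $V_p$ is obtained in closed form on both sides of a transition from linear to nonlinear propagation. The transition point is explicit, and $V_p-V_L$ vanishes there quadratically. No noise is added and no mean-field approximation is made.

## I. INTRODUCTION

A localized error in a spatio-temporally chaotic system invades the unperturbed region with a finite velocity $V_p$ [1]. Infinitesimal errors travel with a velocity $V_L$, fixed by the comoving Lyapunov exponents [2,3]. Politi and Torcini found numerically that $V_p$ can exceed $V_L$, and that the difference vanishes at a transition with an exponent close to 2 [4]. Torcini, Grassberger and Politi related the two regimes to pulled and pushed fronts and proposed a mean-field estimate of $V_p$ [5].

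Cencini and Torcini [6] argued that nonlinear propagation requires the finite size Lyapunov exponent (FSLE) [7] to rise above the Lyapunov exponent at some scale. They noted that this condition is not sufficient. They located $V_p$ by means of a comoving FSLE, which has to be measured on the nonlinear lattice itself.

Later studies have used stochastic models of the difference field [8] and velocity-dependent exponents [9]. The analogy with fronts is reviewed in [10]. Rigorous or exact results concern neighbouring problems: the invariant state of weakly coupled expanding maps [11], solvable reaction-diffusion fronts [12,13], and the existence of a speed in non-monotone particle systems driven by independent noise [14]. Coupled shift maps are solvable when all coefficients are integers [15], but then $V_L$ already equals the maximal speed 1.

We know of no deterministic, diffusively coupled chaotic lattice with $V_L<1$ for which $V_p$ has been derived or the transition located exactly. The difference field changes sign, so there is no comparison principle. Moreover, the jumps that may push the front are triggered by the chaotic orbit and are not independent.

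Here we compute $V_p$ exactly in both regimes. Section II introduces the local maps, and Sect. III states the results for the lattice. They are proved in Sect. IV, using a probability estimate established in Sect. V and a bound on saturated fronts derived in the Appendix. Section VI discusses their scope.

## II. LOCAL MAPS: LOW DIMENSIONAL MODELS

Let $I$ be a half-open unit interval, divided into finitely many half-open cells $I_a$. We consider maps $f:I\to I$ of the form
$$f(y)=\beta y-d(y),\qquad \beta>1,$$
where $d=d_a$ on $I_a$ and $d$ takes different values on adjacent cells.

A word $a_0\dots a_{n-1}$ is *allowed*, and *leads* from $p_0$ to $p_n$, if $p_{u+1}=\beta p_u-d_{a_u}$ and $p_u\in\bar I_{a_u}$ for all $u<n$. Let $K_n$ be the largest number of allowed words of length $n$ that start from a single point. We assume:

- **(A1)** $f$ has a mixing invariant density bounded away from zero on $I$.
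- **(A2)** $K_n^3<\beta^n$ for some $n$.

Since $K_1\le2$, (A2) is automatic for $\beta>8$. The shift map $\beta y\bmod1$ satisfies (A1) for every $\beta>1$ [16]. It also has $K_n\le n+1$, because at each discontinuity one of the two continuations falls on the fixed point 0 and never branches again.

Two consequences will be needed. Fix $n_*$ with $\kappa=K_{n_*}^{1/n_*}<\beta^{1/3}$.

**(C)** There is $\delta\in(0,1)$ with the following property. For any interval $J$ of length at most $\delta$, at most $\kappa^{n_*}$ words of length $n_*$ admit points $p_0\in J,p_1,\dots,p_{n_*-1}$ such that
$$\operatorname{dist}(p_u,I_{a_u})\le\delta,\qquad |p_{u+1}-\beta p_u+d_{a_u}|\le\delta .$$
Otherwise, letting $\delta\to0$ would produce $K_{n_*}+1$ allowed words starting from one point.

**(M)** There are $c_0>0$ and $n_0$ such that, for $n\ge n_0$, at least $c_0\beta^n$ words of length $n$ lead from any closed interval $J\subset\bar I$ longer than $\delta$ to any point of $\bar I$.

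Indeed, the number of $n$th preimages in $J$ is $\beta^n\mathcal L^n1_J$, where $\mathcal L$ is the transfer operator. Under (A1), $\mathcal L^n1_J$ converges in the bounded variation norm to $|J|$ times the invariant density [17]. Finitely many $J$ suffice, and the bound extends from almost every target point to all of them by closure.

Our second model is built on the centred doubling map. Here $I=[-\frac12,\frac12)$ and $\beta=2$, with
$$d(y)=-1\ \ (y<-\tfrac14),\qquad d(y)=0\ \ (-\tfrac14\le y<\tfrac14),\qquad d(y)=1\ \ (y\ge\tfrac14).$$
This $f$ satisfies (A1), and $K_n=2$. For $G\ge2$ define the *three-band map*
$$F(Gm+y)=G\,d(y)+f(y),\qquad m\in\{-1,0,1\},\quad |y|<\tfrac34 .$$
It has slope 2. The position $y$ within a band is doubled, and the digit shifted out selects the next band. The parameter $G$ is the spacing of the bands.

To treat both models together, we set $G=0$, $x=y$ and $F=f$ for the first. In both cases $F=\beta y+(G-1)d(y)$.

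## III. INFORMATION SPREADING ALONG THE CHAIN

The lattice is
$$x(t+1)=P\,F(x(t)),\qquad (Pu)_i=(1-\varepsilon)u_i+\tfrac\varepsilon2(u_{i-1}+u_{i+1}),\quad i\in\mathbb Z. \tag{1}$$
This is the model of [6], written for the variable called $\tilde x$ there. In the three-band case, $x_i(t+1)$ lies within $\frac12+\varepsilon(2G+1)$ of $G\,d(y_i(t))$. The bands are therefore preserved if $\varepsilon(2G+1)<\frac14$, which we assume. For both models,
$$y(t+1)=\beta P\,y(t)-R\,d(y(t)),\qquad R=G-(G-1)P. \tag{2}$$

The initial values $x_i$ are independent and uniform on $I$. This is the only randomness. After any fixed transient we reset the clock and create a replica $x'$, differing only at site 0, with $F(x_0')\ne F(x_0)$. Put
$$\Delta_i(t)=|F(x_i'(t))-F(x_i(t))|,\qquad r(t)=\max\{i:\Delta_i(u)>\vartheta\text{ for some }u\le t\}.$$
The threshold $\vartheta$ is any number in $(0,\vartheta_0)$, where $\vartheta_0$ depends only on $f$. We define $V_p=\lim r(t)/t$. The left front is symmetric.

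The differences $w=y'-y$ and $s=d(y')-d(y)$ obey
$$w(t+1)=\beta P\,w(t)-R\,s(t). \tag{3}$$
Call $(i,t)$ *active* if $y_i(t)$ and $y_i'(t)$ lie in different cells. The source $s$ vanishes at all other points. If the active points satisfy $i\le vt+o(t)$, iteration of (3) gives, for $\mu>0$,
$$\sum_i e^{\mu i}|w_i(t)|\le e^{t\max\{\lambda(\mu),\,\mu v\}+o(t)},\qquad \lambda(\mu)=\ln[\beta(1-\varepsilon+\varepsilon\cosh\mu)]. \tag{4}$$

### A. Linear mechanisms

The function $\lambda(\mu)$ is the specific Lyapunov exponent, and [3,5]
$$V_L=\min_{\mu>0}\frac{\lambda(\mu)}{\mu}=\frac{\lambda(\mu_L)}{\mu_L}=\lambda'(\mu_L).$$
The minimum is unique for $\beta\varepsilon<2$. Write $T=1/V_L$ and $\omega=\lambda(\mu_L)$, so that $\mu_L=\omega T$. The numbers
$$p_\pm=\tfrac12\beta\varepsilon\,e^{\pm\mu_L-\omega},\qquad p_0=\beta(1-\varepsilon)e^{-\omega} \tag{5}$$
sum to one, and $p_+-p_-=1/T$.

The trial value $\mu=\ln(1/\varepsilon)$ shows that $T\to\infty$ as $\varepsilon\to0$. Then $\mu_L\to\infty$, $p_-/p_+\to0$ and $Tp_+\to1$. Hence
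$$\omega\to\ln\beta,\qquad T\varepsilon e^{\mu_L}\to2,\qquad T\sim\frac{\ln(1/\varepsilon)}{\ln\beta}. \tag{6}$$

**Theorem 1.** *Let $F=f$ satisfy (A1) and (A2). There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, almost every initial condition and every perturbation as above, $V_p$ exists and $V_p=V_L$.*

The shift maps are the main example of an enhanced FSLE in [6]. The mean-field formula of [5] adds a positive, $\varepsilon$-independent term to their $\lambda(\mu)$, and so predicts $V_p>V_L$. Theorem 1 shows that at weak coupling the excess is exactly zero.

### B. Nonlinear mechanisms

For the three-band map define
$$\cosh\mu_G=1+\frac1{(G-1)\varepsilon},\qquad V_G=\frac{\lambda(\mu_G)}{\mu_G}=\frac{\ln[2G/(G-1)]}{\mu_G},\qquad G_c=\frac{\coth(\mu_L/2)}{V_L}.$$
The relation $V_L=\lambda'(\mu_L)$ shows that $\mu_G<\mu_L$ exactly when $G>G_c$.

**Theorem 2.** *There are $\varepsilon_0,c>0$ such that, for the three-band map with $0<\varepsilon<\varepsilon_0$ and $2\le G\le c\ln^2(1/\varepsilon)$, almost every initial condition and every perturbation as above, $V_p$ exists and*
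$$V_p=\begin{cases}V_L,& G\le G_c,\\ V_G>V_L,& G>G_c.\end{cases}$$

By (6), $G_c\sim\log_2(1/\varepsilon)$, so the transition lies well inside the stated range. The minimum of $\lambda(\mu)/\mu$ is nondegenerate, so $V_p-V_L\propto(G-G_c)^2$ as $G\downarrow G_c$. This is the exponent measured in [4] for a different lattice.

The nonlinear velocity comes from a conservation law. The symmetric operator $R$ annihilates $e^{\mu_Gi}$. Therefore (3) gives, for the full nonlinear dynamics,
$$\sum_i e^{\mu_Gi}\,w_i(t)=e^{\lambda(\mu_G)t}\,w_0(0). \tag{7}$$

Equation (7) also gives a bound for *every* initial state, whenever $\varepsilon(2G+1)<\frac14$ and $G>G_c$:
$$\limsup_{t\to\infty} r(t)/t\ge V_G .$$
Indeed, $\Delta\ge1$ at active points. If the bound failed, these points would satisfy $i\le vt+o(t)$ for some $v\in(V_L,V_G)$. Split the sum (7) at $i=vt$, using $|w|\le\frac32$ on the left and (4) with $\mu=\mu_L$ on the right. The sum is then at most $e^{\mu_Gvt+o(t)}$, a contradiction. For example, at $\varepsilon=1/200$ and $G=20$ the formulas give $V_L\simeq0.198$ and $V_G\simeq0.237$.

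## IV. SELECTION OF THE VELOCITY

We prove the two theorems together. Let $\mu_*=\mu_G$ for the three-band map with $G>G_c$, and $\mu_*=\mu_L$ otherwise. Put
$$V=\lambda(\mu_*)/\mu_*,\qquad \eta=(1+G)\varepsilon .$$
In the range of the theorems, $\eta\to0$ with $\varepsilon$. Unless stated otherwise, constants $C,c$ depend only on $f$.

### A. Active points

**Lemma 1.** *For small $\varepsilon$, if $w_i(t)\ne0$, there is an active point within space-time distance $C(1+|\ln|w_i(t)||)$ of $(i,t)$.*

*Proof.* Let $g=\beta(1-\varepsilon)/(1+\beta\varepsilon)$, which exceeds $\sqrt\beta$ for small $\varepsilon$. Suppose that none of $(i,t)$, $(i\pm1,t)$ is active. Then either $|w_{i\pm1}(t)|\ge g|w_i(t)|$ for one of the signs, or (3) gives
$$|w_i(t+1)|\ge\beta(1-\varepsilon-\varepsilon g)|w_i(t)|=g|w_i(t)|.$$
Move to the point with the larger amplitude and repeat. The process stops because $|w|\le\frac32$. ∎

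At inactive points $\Delta=\beta|w|$. Thus every point with $\Delta>\vartheta$ lies at a bounded distance from an active point.

Conversely, every active point with $t\ge1$ is at or next to a point with $\Delta>\vartheta$. For the three-band map, take $\vartheta_0=1$. For $G=0$, take $\vartheta_0$ smaller than the shortest cell and than the smallest jump of $f$ divided by $1+\beta$. If $|w_i(t)|<\vartheta_0$, the replicas straddle a single jump and $\Delta_i(t)\ge\vartheta_0$. Otherwise (1) gives $\Delta_j(t-1)\ge\vartheta_0$ for some $|j-i|\le1$.

It therefore suffices to find the speed of the active points. For $b=(i,t)$, let $D(b)$ be the distance of the unperturbed $y_i(t)$ from the endpoints of the cells. An active point satisfies $D(b)\le|w_i(t)|$. The following estimate, proved in Sect. V, replaces independence.

**Proposition.** *There are $\theta\in(\frac23,1)$ and $C,C_2,\eta_0>0$, depending only on $f$, such that the following holds for $\eta\le\eta_0$. Let $b_j=(i_j,t_j)$ with $i_1<\dots<i_p$. Let $\rho_j\in(0,1]$, with $\rho_j\ge(C_2\eta)^{i_j-i_{j-1}}$ for $j\ge2$. Then*
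$$\mathbb P\big(D(b_j)\le\rho_j\text{ for all }j\big)\le\prod_j C\rho_j^{\theta}.$$

We also need the saturated linear front $h$. Set $h(n,t)=1$ for $n\le0$. For $n\ge1$, set
$$h(n,0)=0,\qquad h(n,t+1)=\min\{1,\beta(Ph)(n,t)\}.$$
By induction, $h$ is nonincreasing in $n$.

**Lemma 2.** *For small $\varepsilon$, $n\ge1$ and $\xi=nT-t$,*
$$h(n,t)\le Y_n(1+\xi^+)e^{-\omega\xi},\qquad Y_n=\frac{C(1+\ln n)^2}{T\,n^{3/2}} .$$

The power $n^{-3/2}$ is Bramson's delay [18]. The factor $1/T$ will be our small parameter. The proof is in the Appendix.

### B. Upper bound

*Change of variable.* The field $q=R^{-1}w$ obeys
$$q(t+1)=\beta Pq(t)-s(t),\qquad |q|\le3,\qquad |q_i(0)|\le3e^{-\mu_*|i|}. \tag{8}$$
For $G\ge2$, the bounds hold because $R^{-1}$ has the probability kernel $\tanh(\mu_G/2)e^{-\mu_G|i|}$. For $G=0$, the Neumann series and (6) give
$$\sum_i|P^{-1}_{0i}|e^{\mu_L|i|}\le[1-\varepsilon(1+e^{\mu_L})]^{-1}\le2 .$$
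The parameter $G$ has thus been moved into an exponential tail of the initial datum. An analogous transformation was used by Berestycki, Brunet and Derrida for a continuum front [12].

*Records.* Call an active point $(i,t)$ with $i\ge1$ a *record* if no other active point $(j,u)$ has $j\ge i$ and $u\le t$. Records increase strictly in both coordinates. Every active point with $i\ge1$ has a record with no smaller site and no later time. We claim that $|q_i(t)|\le3U_i(t)$, where
$$U_i(t)=\min\{1,e^{\lambda(\mu_*)t-\mu_*i}\}+\sum_{\text{records }a:\ t_a<t}h(i-i_a,\,t-t_a).$$

This holds at $t=0$. Assume it at time $t$. If some term of $U_i(t+1)$ equals 1, use $|q|\le3$. Otherwise $i\ge1$ and $i$ lies to the right of all records up to time $t$, so $(i,t)$ is not active. Since no term is saturated,
$$|q_i(t+1)|\le3\beta(PU)_i(t)\le3U_i(t+1).$$

As $w=Rq$ and $U$ is nonincreasing in $i$, we have $|w_i|\le8(U_i+\eta U_{i-1})$. For $b=(i,t)$ write $\xi_*(b)=i/V-t$. Every record $b$ then satisfies
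$$D(b)\le k_0(b)+\sum_{\text{earlier records }a}k(b-a), \tag{9}$$
where
$$k_0(b)=8(1+\eta e^{\mu_*})e^{-\lambda(\mu_*)\xi_*(b)},\qquad k(n,t)=8h(n,t)+8\eta\,h(n-1,t)+(C_2\eta)^n .$$
The last term is added so that the Proposition applies.

*Chains.* Divide (9) by $D(b)$. The sum remains at least 1 if each term is truncated at 1. Induction over the records gives
$$1\le\sum_{b_1<\dots<b_p=b}\ \prod_{j=1}^p\min\Big\{1,\frac{k_j}{D(b_j)}\Big\}, \tag{10}$$
with $k_1=k_0(b_1)$ and $k_j=k(b_j-b_{j-1})$ for $j\ge2$. We let the sum run over all chains of lattice points that increase in both coordinates and have $i_1\ge1$. The right side then depends only on the unperturbed orbit.

Write $\min\{1,k/D\}=\int_0^1 1\{D\le k/v\}\,dv$. The Proposition bounds the mean of each product by $\prod_jC\min\{1,k_j\}^\theta$.

We now sum fractional powers, as is done for disordered pinning models [19]. Choose $\frac23<\theta_2<\theta_1<\theta$ and put $\gamma=\theta_1\ln\beta$. Let $W$ be the sum over all $b=(i,t)$ of the right side of (10), multiplied by $i^{-2}e^{\gamma\xi_*(b)}$. Since $1/V\le T$,
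$$\mathbb EW\le C\sum_{i\ge1}i^{-2}\sum_t\min\{1,k_0\}^\theta e^{\gamma\xi_*}\sum_{p\ge0}\mathfrak m^{p},\qquad \mathfrak m=C\sum_{n,t\ge1}\min\{1,k(n,t)\}^\theta e^{\gamma(nT-t)} .$$
The sum over $t$ is bounded uniformly in $i$, because $0<\gamma<\theta\lambda(\mu_*)$. It remains to show that $\mathfrak m<1$.

By (6), $\eta e^{\mu_L}\le C(1+G)/T$. Lemma 2 therefore gives
$$k(n,t)\le Z_n(1+\xi^+)e^{-\omega\xi}+(C\eta)^n,\qquad Z_n=C(1+G/T)Y_n .$$
For $n=1$, the term $8\eta h(0,t)$ is included in $C\eta$. We have $Z_n\le1$ if $1/T$ and $G/T^2$ are small.

For the first term of $k$, use the power $\theta$ when $\xi\ge0$, and $\min\{1,z\}^\theta\le z^{\theta_2}$ when $\xi<0$. Both sums over $t$ converge geometrically. Indeed, $\theta_2\omega<\gamma<\theta\omega$, with gaps bounded below as $\varepsilon\to0$. For the second term, use $e^{\gamma T}\le e^{\theta_1\mu_L}\le\varepsilon^{-\theta_1}$. Since $3\theta_2/2>1$,
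$$\mathfrak m\le C\sum_nZ_n^{\theta_2}+C\sum_{n\ge1}\big[(C\eta)^\theta\varepsilon^{-\theta_1}\big]^n\le C\Big(\frac1T+\frac G{T^2}\Big)^{\theta_2}+o(1).$$
This is below 1 for small $\varepsilon$ and $G\le cT^2$.

Hence $W<\infty$ almost surely. By (10), every record satisfies $e^{\gamma\xi_*}\le Wi^2$. Since also $i\le t$, all active points satisfy
$$i\le Vt+O(\ln t). \tag{11}$$

### C. Lower bound

The rest of the argument is deterministic, given (11). Constants may now depend on the orbit and on the parameters. We first find $\mu_1$ such that, for large $t$,
$$\Big|\sum_ie^{\mu_1i}w_i(t)\Big|\ge c\,e^{\mu_1Vt}. \tag{12}$$
If $\mu_*=\mu_G<\mu_L$, this is (7) with $\mu_1=\mu_G$.

If $\mu_*=\mu_L$, we must exclude that the sources cancel the leading edge. Put
$$\phi(\zeta)=\beta\Big[1-\varepsilon+\frac\varepsilon2(\zeta+\zeta^{-1})\Big],\qquad \Xi_t(\zeta)=\phi(\zeta)^{-t}\sum_i\zeta^iw_i(t).$$
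By (3) and (11), $\Xi_t$ converges locally uniformly to an analytic function $\Xi$ on the set
$$\{|\zeta|>1,\ |\phi(\zeta)|>|\zeta|^{V_L}\}.$$
One component of this set contains both the ray $\zeta>e^{\mu_L}$ and the exterior of a large disc. Each $\Xi_t$ is analytic at infinity, with value $(\beta\varepsilon/2)^{-t}w_t(t)$. By the maximum principle, convergence is uniform near infinity.

On the edge of the light cone,
$$w_{t+1}(t+1)=\tfrac\varepsilon2\,[F(x_t'(t))-F(x_t(t))],$$
and by induction this never vanishes. For $G\ge2$, $F$ is strictly increasing in $y$. For $G=0$ and $t\ge1$, the amplitude $|w_t(t)|\le\varepsilon/2$ is too small to compensate a jump of $f$.

By (11), the edge is active only finitely often. Thus $\Xi_t(\infty)$ is eventually a nonzero constant, and the zeros of $\Xi$ on the ray are isolated. Therefore (12) holds for values $\mu_1>\mu_L$ arbitrarily close to $\mu_L$.

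Now fix $\alpha>0$. Choose $\mu_1$ satisfying (12) and $\mu_2>\mu_1$ such that
$$\max\{\lambda(\mu_2)-\mu_2V,\,0\}<(\mu_2-\mu_1)\alpha .$$
In the first case take $\mu_2=\mu_L$. In the second take $\mu_2-\mu_L=2(\mu_1-\mu_L)$ small, so that the left side is of second order.

By (4) with $\mu=\mu_2$, the sites $i>(V+\alpha)t$ contribute $o(e^{\mu_1Vt})$ to (12). The sites $i<Vt-C'$ contribute at most one third of its right side, if $C'$ is large. Some site in between therefore has
$$|w_i(t)|\ge c't^{-1}e^{-\mu_1\alpha t}.$$
Lemma 1 gives an active point within distance $C\alpha t$ of $(Vt,t)$ for all large $t$, with $C$ independent of $\alpha$. Hence $\liminf r(t)/t\ge V$. Together with (11), this proves Theorems 1 and 2. ∎

## V. CLOSE APPROACHES TO THE DISCONTINUITIES

We now prove the Proposition. The idea is to represent the lattice as independent symbol sequences, conditioned to avoid rare violations. Time is counted here from the uniform initial state.

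Since signals have finite speed, we may use a large ring. We may also switch off the coupling from a time $H-1$ later than all the $t_j$. Thus $P_t=R_t=1$ for $t\ge H-1$, while $P_t=P$ and $R_t=R$ before. In particular $y_i(H)\in I$.

Let $\hat I_a$ be the range of $y_i(t)$ assigned to the symbol $a$. It is $I_a$, except that for $t\ge1$ the outer cells of the three-band map extend to $\pm\frac34$. Let $E$ be the finite set of endpoints of all these intervals.

### A. The linear code

As in [20,21], Eq. (2) can be solved in terms of the symbols:
$$y(t)=\sum_{u\ge0}\beta^{-u-1}\Gamma_{t,u}\,d(t+u),\qquad \Gamma_{t,u}=P_t^{-1}\cdots P_{t+u}^{-1}R_{t+u}. \tag{13}$$
We use (13) to define $y$ for an arbitrary symbol array. Its uncoupled counterpart is
$$\pi_i(t)=\sum_{u\ge0}\beta^{-u-1}d_i(t+u).$$

The norm $\|K\|=\sum_j|K_{0j}|\Lambda^{|j|}$ on convolution kernels is submultiplicative, and $\|P-1\|,\|R-1\|\le2\eta\Lambda$ for $\Lambda\ge1$. Taking $\Lambda=c/\eta$ with $c$ small gives $\|\Gamma_{t,u}\|\le C\beta^{u/2}$. Taking $\Lambda=1$ gives $\|\Gamma_{t,u}-1\|\le C\eta\beta^{u/2}$. For small $\eta$ we obtain the following.

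(a) The sites at distance at least $n\ge1$ contribute at most $(C_2\eta)^n$ to $y_i(t)$.

(b) The truncation $y_i^{(m)}(t)$ of (13) to distance at most $m$ and to $u<2m$ has error at most $C_1\beta^{-m}$.

(c) $|y_i(t)-\pi_i(t)|\le C\eta$.

(d) The diagonal entries $g_u=(\Gamma_{t,u})_{00}$ satisfy $g_u\ge\frac12$ and $|g_{u+v}/g_u-1|\le C\eta\beta^{v/2}$.

For (d), write $g_u$ as an average over Fourier modes. The eigenvalues of $P$ lie in $[1-2\varepsilon,1]$, and those of $R$ lie in $[1-2\eta,1+2\eta]$.

### B. Independent sites

Fix a large integer $M$. Afterwards take $\eta\le\beta^{-M}$ sufficiently small. Until the end of Sect. V C, constants do not depend on $M$.

At one site, consider the sequences whose subwords of length $M$ are all allowed, and whose part from time $H$ on is the itinerary of a point of $I$. Give them counting measure on the first $H$ symbols times Lebesgue measure on that point, and normalize. Let $\mathbb Q$ be the product of these laws over the sites.

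Because the slope is constant, all possible fillings of a finite set are equally likely under $\mathbb Q$, given the symbols outside it. Furthermore,
$$\mathbb P=\mathbb Q\big(\,\cdot\mid y_i(t)\in\hat I_{a_i(t)}\text{ for all }i\text{ and all }t<H\big). \tag{14}$$
To see this, note that each site of a true orbit follows $f$ up to errors $C\eta$. By compactness, its subwords of length $M$ are allowed when $\eta$ is small. Conversely, an array satisfying the constraints is an orbit. Finally, for fixed symbols the map $y(H)\mapsto y(0)$ is affine, with a Jacobian that does not depend on the symbols.

Pulling back an allowed word of length $M$ shows that, under $\mathbb Q$,
$$\operatorname{dist}(\pi_i(t),I_{a_i(t)})\le C\beta^{-M}\le\delta . \tag{15}$$
By (c), $y_i(t)$ is also within $C\beta^{-M}$ of that cell.

Let $J_i(t)$ be the closed interval of points to which the preceding $\min(t,M-1)$ symbols at site $i$ lead, with $J_i(0)=\bar I$. Let $\ell_i(t)$ be the least $\ell\ge0$ with $|J_i(t-\ell)|>\delta$. Put $\chi=\kappa/\beta<\beta^{-2/3}$.

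**Lemma 3.** *Let $t<H$, $m\ge0$ and $S=\{i\}\times[t-\ell,t+m)$. Let $X$ depend only on the symbols outside $S$. For every constant $A$,*
$$\mathbb Q\big(\ell_i(t)=\ell,\ \operatorname{dist}(y_i(t)-X,E)\le A\beta^{-m}\ \big|\ \text{outside }S\big)\le C_A\,\chi^{\ell+m}.$$

*Proof.* We may assume that $\ell+m\ge n_0$ and $|J_i(t-\ell)|>\delta$.

We first count all fillings. If $t+m\ge H$, let $z$ be the point coded by the symbols after $S$. Otherwise let $z$ be a starting point of the next $M-1$ symbols. For almost every outside configuration, every word leading from $J_i(t-\ell)$ to $z$ is a possible filling. By (M), there are at least $c_0\beta^{\ell+m}$ of them.

Next we count the words on $[t-\ell,t)$ with $\ell_i(t)=\ell$. At each time $u$ there is a point $p_u\in J_i(u)\cap\bar I_{a_u}$, and $\beta p_u-d_{a_u}\in J_i(u+1)$. The intervals $J_i(u)$ with $t-\ell<u\le t$ have length at most $\delta$. Applying (C) to successive blocks of length $n_*$ leaves at most $C\kappa^\ell$ words.

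Finally we count the words on $[t,t+m)$. Fix the point of $E$ that is approached, and fix the first $u$ symbols of the word. By (d),
$$y_i(t)=\text{a known quantity}+\beta^{-u}g_u\,[\pi_i(t+u)+O(\eta)].$$
The event thus confines $\pi_i(t+u)$ to an interval of length $4A\beta^{u-m}+C\eta$. This is at most $\delta$, except for a bounded number of final values of $u$. The sequence $\pi_i$ obeys the affine recursion exactly and satisfies (15). By (C), the next block has at most $\kappa^{n_*}$ choices. This leaves at most $C_A\kappa^m$ words.

The ratio of the counts proves the lemma. ∎

### C. Restoring the constraints

For $t<H$, let $B=B(i,t,\ell,m)$ be the event
$$\ell_i(t)=\ell,\qquad C_1\beta^{-m}<\operatorname{dist}\big(y_i^{(m)}(t),\hat I_{a_i(t)}\big)\le3C_1\beta^{1-m}.$$
By (b), each such event violates a constraint in (14). Conversely, a violation by an amount in $(2C_1\beta^{-m},2C_1\beta^{1-m}]$ implies one of these events. Violations are at most $C\beta^{-M}$, so we need only $m\ge M-M_0$, with $M_0$ a constant. Up to a null set, (14) is therefore conditioning on the absence of all these events.

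The event $B$ depends only on the symbols in the box
$$[i-m,i+m]\times[t-\ell-M,t+2m),$$
which we call its support. With $S_B=\{i\}\times[t-\ell,t+m)$, Lemma 3 gives
$$\mathbb Q(B\mid\text{outside }S_B)\le C\chi^{\ell+m}.$$

Give $B$ the weight $x_B=\chi^{(\ell+m)/2}$. The total weight of the events whose support contains a given point is at most
$$\sigma=\sum_{\ell\ge0,\ m\ge M-M_0}(2m+1)(\ell+M+2m)\,\chi^{(\ell+m)/2},$$
which tends to zero as $M\to\infty$. Fix $M$ so large that, for all $B$,
$$x_B\le\tfrac12,\qquad C\chi^{\ell+m}e^{2\sigma(\ell+m)}\le x_B,\qquad \chi e^{2\sigma}<\beta^{-2/3}.$$
Define $\theta\in(\frac23,1)$ by $\beta^{-\theta}=\chi e^{2\sigma}$.

We claim that, for every event $\mathcal A$ and finite set $S$,
$$\mathbb P(\mathcal A)\le e^{2\sigma|S|}\,\operatorname{ess\,sup}\mathbb Q(\mathcal A\mid\text{outside }S). \tag{16}$$
The argument is that of the Lovász local lemma [22,23]. We first prove (16) with $\mathbb P$ replaced by $\mathbb Q$ conditioned to avoid a finite family of the events $B$, by induction on the size of the family.

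Call an event of the family *near* if its support meets $S$, and *far* otherwise. Then
$$\mathbb Q(\mathcal A\mid\text{none occurs})\le\frac{\mathbb Q(\mathcal A\mid\text{no far one})}{\mathbb Q(\text{no near one}\mid\text{no far one})}.$$
The numerator is at most the essential supremum in (16), since the far events depend only on symbols outside $S$.

Expand the denominator by the chain rule. Each factor is one minus the probability of a near event $B$, conditioned on avoiding a smaller family. By the induction hypothesis with $S=S_B$, the factor is at least $1-x_B$. Hence the denominator is at least $e^{-2\sigma|S|}$.

Exhausting the countable family proves (16), since the conditioning event in (14) has positive probability.

### D. The joint estimate

Let $m_j=\lfloor\log_\beta(1/\rho_j)\rfloor$. Fix the values $\ell_j=\ell_{i_j}(t_j)$, and put
$$S_j=\{i_j\}\times[t_j-\ell_j,t_j+m_j).$$
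Let $X_j$ be the contribution of the sites $i_1,\dots,i_{j-1}$ to $y_{i_j}(t_j)$. By (a), $|X_j|\le\rho_j$. The event of the Proposition, with these values of $\ell_j$, thus implies all the events
$$\mathcal A_j=\{\ell_{i_j}(t_j)=\ell_j,\ \operatorname{dist}(y_{i_j}(t_j)-X_j,E)\le2\beta^{-m_j}\}.$$

The event $\mathcal A_j$ does not depend on the symbols in $S_1,\dots,S_{j-1}$. Condition on the symbols outside $S=\bigcup_jS_j$ and integrate over $S_1,S_2,\dots$ in that order. Lemma 3 gives a factor $C\chi^{\ell_j+m_j}$ at each step. Applying (16) and summing over the $\ell_j$, we obtain
$$\mathbb P\big(D(b_j)\le\rho_j\text{ for all }j\big)\le\prod_j\sum_{\ell\ge0}C\beta^{-\theta(\ell+m_j)}\le\prod_jC\rho_j^\theta .$$
The constants do not depend on the ring size or on $H$. ∎

## VI. FINAL REMARKS

The proof explains why discontinuities need not accelerate the front. A pulled front is sustained far ahead of the saturated region. A disturbance created at saturation reaches a distance $n$ with relative weight of order $T^{-1}n^{-3/2}$, up to logarithms. These weights remain summable when raised to a power above $2/3$, and at weak coupling their sum is too small for successive jumps to sustain a faster front. In the three-band map, the conservation law (7) forces a faster front once $\mu_G<\mu_L$.

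Fix a large $G$. Theorem 2 gives $V_p>V_L$ for $\sqrt{G/c}\le\ln(1/\varepsilon)\le G/2$, and $V_p=V_L$ for sufficiently small $\varepsilon$. The local map, and hence its FSLE, is the same in both cases. No indicator of the single map can therefore decide the regime. For this family the necessary and sufficient criterion is $GV_L>\coth(\mu_L/2)$.

The theorems are limited to constant positive slope and weak coupling, and we have not estimated $\varepsilon_0$. They do not cover the value $\varepsilon=1/3$ simulated in [6], nor do they settle whether FSLE enhancement is necessary in general. We have also defined the front by first arrival. For the instantaneous front $i_r(t)$ of [6], the theorems give $\limsup i_r(t)/t=V_p$, which identifies its limit whenever that exists.

## APPENDIX

We prove Lemma 2. Put $\tilde h(n,t)=e^{\omega(nT-t)}h(n,t)$ for $t\ge0$, and $\tilde h=0$ for $t<0$. With the probabilities (5), for $n\ge1$,
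$$\tilde h(n,t)\le p_+\tilde h(n-1,t-1)+p_0\tilde h(n,t-1)+p_-\tilde h(n+1,t-1).$$
Iterate until the corresponding random walk first reaches $n-1$. If $\tau$ is the time this takes, then
$$\tilde h(n,t)\le\mathbb E\,\tilde h(n-1,t-\tau),\qquad \mathbb E\tau=(p_+-p_-)^{-1}=T .$$

The variable $\tau$ is a sum of independent geometric waiting times of parameter $p=p_++p_-\sim1/T$. Their number is at least one and is independent of them. It is the first-passage time of a simple walk whose probability of stepping left tends to 1. Hence, uniformly for small $\varepsilon$,
$$\operatorname{Var}\tau\ge cT^2,\qquad \mathbb E\tau^3\le CT^3 .$$

Let $\Sigma_k=\sum_{j\le k}(\tau_j-T)$ for independent copies $\tau_j$. We need two estimates, valid for $n\ge1$ and $x>0$:
$$\sup_u\mathbb P(\Sigma_n=u)\le\frac C{T\sqrt n},\qquad \mathbb P\Big(\max_{k\le n}(\pm\Sigma_k)<x\Big)\le\frac{C(1+x/T)}{\sqrt n}. \tag{17}$$

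For the first, $\Sigma_n$ contains a sum of $n$ geometric variables as an independent summand. The characteristic function of that sum, at argument $\varphi$, has modulus
$$\big[1+4(1-p)p^{-2}\sin^2(\varphi/2)\big]^{-n/2}.$$
Fourier inversion gives the bound for $n\ge2$, and the case $n=1$ is immediate.

The second follows from Nagaev's theorem [24]. For centred i.i.d. variables with variance $\varsigma^2$, third absolute moment $c_3$ and partial sums $S_k$, it states that
$$\sup_{x\ge0}\Big|\mathbb P\Big(\max_{k\le n}S_k<x\varsigma\sqrt n\Big)-\sqrt{\tfrac2\pi}\int_0^xe^{-u^2/2}du\Big|\le\frac{Kc_3^2}{\varsigma^6\sqrt n},$$
with an absolute constant $K$.

Define $A$ by $e^{-\omega A}=1/(Tn^{3/2})$, so that $A/T\le C(1+\ln n)$. If $\xi\le-A$, the lemma follows from $h\le1$. Otherwise iterate the first-passage inequality. After $k$ iterations, the value of $\xi$ has become $\xi_k=\xi+\Sigma_k$.

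Stop when $\xi_k\le-A$, where $\tilde h\le e^{-\omega A}$, or else at $k=n$. Since $\tilde h(0,j)=e^{-\omega j}$ for $j\ge0$,
$$\tilde h(n,t)\le e^{-\omega A}+\sum_{0\le j<A}e^{-\omega j}\,\mathbb P\Big(\xi_n=-j,\ \min_{k\le n}\xi_k>-A\Big).$$

Split the increments into the first $\lfloor n/3\rfloor$, the last $\lfloor n/3\rfloor$, and the rest. The partial sums of the first group must stay above $-(\xi+A)$. Those of the last group, read backwards, must stay below $A$. Given both groups, the middle group must have a prescribed sum. By (17), the probability is at most
$$\frac{C\,[1+(\xi+A)/T]\,[1+A/T]}{T\,n^{3/2}} .$$
For $n\le2$, only the first estimate in (17) is needed. Summing over $j$ and using $\omega\ge\ln\beta$ gives $\tilde h(n,t)\le Y_n(1+\xi^+)$. ∎

## References

[1] K. Kaneko, Physica D **23**, 436 (1986).

[2] R. J. Deissler and K. Kaneko, Phys. Lett. A **119**, 397 (1987).

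[3] A. Politi and A. Torcini, Chaos **2**, 293 (1992).

[4] A. Politi and A. Torcini, Europhys. Lett. **28**, 545 (1994).

[5] A. Torcini, P. Grassberger and A. Politi, J. Phys. A **28**, 4533 (1995).

[6] M. Cencini and A. Torcini, *Linear and nonlinear information flow in spatially extended systems*, arXiv:nlin/0011044.

[7] E. Aurell, G. Boffetta, A. Crisanti, G. Paladin and A. Vulpiani, Phys. Rev. Lett. **77**, 1262 (1996).

[8] F. Ginelli, R. Livi and A. Politi, *Emergence of chaotic behaviour in linearly stable systems*, arXiv:nlin/0102005.

[9] V. Khemani, D. A. Huse and A. Nahum, Phys. Rev. B **98**, 144304 (2018).

[10] W. van Saarloos, Phys. Rep. **386**, 29 (2003), Sect. 3.22.

[11] G. Keller and C. Liverani, Commun. Math. Phys. **262**, 33 (2006).

[12] J. Berestycki, É. Brunet and B. Derrida, *Exact solution and precise asymptotics of a Fisher-KPP type front*, arXiv:1705.08416, Sect. 4.2.

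[13] J. An, C. Henderson and L. Ryzhik, *Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation*, arXiv:2108.07861.

[14] M. Birkner, A. Callegaro and J. Černý, *Linear spreading speed in non-monotone population models*, arXiv:2607.08914.

[15] R. O. Grigoriev and H. G. Schuster, *A solvable model for spatiotemporal chaos*, arXiv:chao-dyn/9706008.

[16] A. Rényi, Acta Math. Acad. Sci. Hungar. **8**, 477 (1957); V. A. Rohlin, Izv. Akad. Nauk SSSR Ser. Mat. **25**, 499 (1961).

[17] F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982).

[18] M. Bramson, Commun. Pure Appl. Math. **31**, 531 (1978).

[19] F. L. Toninelli, Ann. Appl. Probab. **18**, 1569 (2008).

[20] R. Coutinho and B. Fernandez, *Extended symbolic dynamics in bistable CML*, arXiv:patt-sol/9609004.

[21] B. Gutkin, L. Han, R. Jafari, A. K. Saremi and P. Cvitanović, *Linear encoding of the spatiotemporal cat*, arXiv:1912.02940.

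[22] P. Erdős and L. Lovász, in *Infinite and Finite Sets* (North-Holland, Amsterdam, 1975), p. 609.

[23] B. Haeupler, B. Saha and A. Srinivasan, J. ACM **58**, 28 (2011).

[24] S. V. Nagaev, Teor. Veroyatnost. i Primenen. **15**, 320 (1970).
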